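\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Heis}{\mathcal H}
\newcommand{\Sk}{\mathcal S}
\newcommand{\SH}{\mathbb{SH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\cl}{cl}

\begin{document}

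\title{Weyl categories of all ranks and the double affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monoidal category $\W_N$ generated by induction and restriction along the tower of algebras $\End_{U_q(\mathfrak{gl}_N)}(V^{\otimes n})$, which for $N=2$ is the Temperley-Lieb tower. We determine its morphisms, its tensor ideals, its Grothendieck ring and its trace. The Grothendieck ring is the ring of Toeplitz operators on symmetric polynomials. The trace is an extension of the spherical double affine Hecke algebra of $GL_N$ by matrix algebras over localizations of those of all smaller ranks. The case $N=\infty$ extends the quantum Heisenberg category by isotypic projections and contains every $\W_N$. For the analogous tower of any quantum group, we show that the asymptotic category is the skein category of the annulus.
\end{abstract}

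\maketitle
\tableofcontents

\section{Introduction}

A tower of algebras $A_0\subset A_1\subset\cdots$ comes with two endofunctors of $\bigoplus_n A_n\text{-mod}$, induction $Q_+$ and restriction $Q_-$. The natural transformations between their composites that are given by one formula for all $n$ form a monoidal category. A linear monoidal category $\mathcal X$ has two decategorifications. One is the Grothendieck ring $K_0(\mathcal X)$ of its additive Karoubi envelope $\Kar\mathcal X$. The other is the trace
\[
\Tr(\mathcal X)=\Big(\bigoplus_X\End(X)\Big)\Big/\operatorname{span}\{fg-gf\}.
\]

For symmetric groups and Hecke algebras one obtains the Heisenberg categories of \cite{Kho14,LS13,BSW20}. The Grothendieck ring of Khovanov's category is the Heisenberg algebra \cite{BSW23}. The traces of the quantum versions are described by the elliptic Hall algebra \cite{CLLSS18,MS22}, which is a limit of spherical double affine Hecke algebras (DAHAs) as the rank grows.

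Harper and Samuelson \cite{HS25} took up the Temperley-Lieb tower and called the resulting categories \emph{Weyl categories}. They found a new feature, idempotent endomorphisms $C_k$ of the unit object, and they raised three problems.
\begin{enumerate}
\item Compute the Grothendieck ring and the trace. They expected the trace to be related to the DAHA of $\mathfrak{sl}_2$.
\item Extend the Heisenberg category by isotypic projections, and decide whether it is directly related to the Weyl categories.
\item Construct a categorical asymptotic action, and study the asymptotics of general towers $\End(V^{\otimes n})$.
\end{enumerate}
Savage \cite{Sav26} then simplified their 2-category, proved a basis theorem and computed the Grothendieck ring. He also showed that its Karoubi envelope is the 2-category of all Temperley-Lieb bimodules. That 2-category is locally semisimple, so its trace is spanned by identity morphisms. A DAHA has to be sought in a smaller category, one whose morphisms cannot depend arbitrarily on $n$.

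In this paper we treat the three problems in every rank, at generic $q$. Let $V$ be the vector representation of $U_q(\mathfrak{gl}_N)$ and consider the tower $\End(V^{\otimes n})$. We let $\W_N$ be the monoidal category of natural transformations generated by the morphisms used for the quantum Heisenberg category: a crossing, cups and caps, and an invertible Jucys-Murphy dot. Idempotents such as the $C_k$ are not among the generators, but they are generated.

The simple modules of the tower are indexed by the set $Y_N$ of partitions with at most $N$ rows. Let $\I_j\subset\W_N$ be the ideal of morphisms supported on partitions with boundedly many boxes below row $j$. Write $\Mat_Y$ for finitely supported $Y\times Y$ matrices.

\begin{Thm}[Theorems \ref{thm:member} and \ref{thm:layers}]\label{T1}
The tensor ideals of $\W_N$ form a chain
\[
0=\I_{-1}\subsetneq\I_0\subsetneq\cdots\subsetneq\I_N=\W_N .
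\]
After idempotent completion, $\I_N/\I_{N-1}$ is the $GL_N$ skein category of the annulus. For $j<N$, the layer $\I_j/\I_{j-1}$ is $\Mat_{Y_{N-j}}$ of an explicit localization of the $GL_j$ skein category of the annulus. A natural transformation lies in $\W_N$ if and only if, for every $j$, it is given by a morphism of the $j$-th of these skein categories once the first $j$ rows are long.
\end{Thm}

Let $\mathcal D_j$ be the algebra over our ground field $\K$ generated by commuting $X_1^{\pm1},\dots,X_j^{\pm1}$ and commuting $z_1^{\pm1},\dots,z_j^{\pm1}$, with $z_iX_k=q^{2\delta_{ik}}X_kz_i$. The algebra $\SH_j=\mathcal D_j^{S_j}$ is the spherical DAHA of $GL_j$, at the parameter for which Macdonald polynomials are Schur polynomials. Let $\SH_j^\circ$ be the $S_j$-invariants in the algebra obtained from $\mathcal D_j$ by inverting all $z_i-q^{2a}$, $a\in\Z$.

\begin{Thm}[Theorem \ref{thm:decat}]\label{T2}
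The Grothendieck ring and the trace of $\W_N$ act faithfully on symmetric polynomials in $N$ variables.
\begin{enumerate}
\item[(a)] $K_0(\W_N)$ is the ring generated by multiplication by the elementary symmetric polynomials $e_1,\dots,e_N$ and by their adjoints $e_1^\perp,\dots,e_N^\perp$ for the Schur basis.
\item[(b)] $\Tr(\W_N)$ has a chain of ideals whose top quotient is $\SH_N$ and whose other subquotients are $\Mat_{Y_{N-j}}(\SH_j^\circ)$ for $0\le j<N$.
\end{enumerate}
\end{Thm}

We also give explicit generators for the trace. The Weyl relation of \cite{HS25} becomes $e_1^\perp e_1-e_1e_1^\perp=\pi_{N-1}$, where $\pi_M$ is the projection onto partitions with at most $M$ rows.

For the second problem, let $\Heis$ be the image of the quantum Heisenberg category acting on modules over Hecke algebras. Let $\W_\infty$ be generated by $\Heis$ and the $\pi_M$.

\begin{Thm}[Theorem \ref{thm:heis}]\label{T3}
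The category $\W_\infty$ contains every isotypic projection. It is the direct sum of $\Heis$ and a tensor ideal whose layers are matrices over the localized skein categories of all ranks. For each $N$, the corner $\pi_N\W_\infty\pi_N$ is obtained from $\W_N$ by inverting one endomorphism of the unit object.
\end{Thm}

The answer to the third problem is the same in all Lie types.

\begin{Thm}[Theorem \ref{thm:asymp}]\label{T4}
Let $G$ be a connected reductive group, and let $V$ be a faithful representation on which a central $\mathbb G_m$ acts with weight one. After idempotent completion, the asymptotic Weyl category of the tower $\End_{U_q(\mathfrak g)}(V^{\otimes n})$ is the $G$-skein category of the annulus. Its trace is the $G$-skein algebra of the torus.
\end{Thm}

The DAHA enters through Theorem \ref{T4} and the computation of the $GL_j$ skein algebra of the torus by Gunningham, Jordan and Vazirani \cite{GJV23}, which extends that of Frohman and Gelca \cite{FG00}. We use that computation as an input. Several other ideas are borrowed. The filtration is modelled on the composition series of Toeplitz algebras by boundary faces \cite{Upm84}. Our splitting of strands into two colours resembles the categorical comultiplication of \cite{BSW23}. Nested bubbles were used to produce idempotents in \cite{HS25}, and a 2-categorical truncation of the Heisenberg category was studied in \cite{QSY18}.

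Our categories are defined through their action, and we do not present them by generators and relations. The category $\W_2$ is not one of those of \cite{HS25}: it has the dot, and it has their ``boxes'' only after multiplication by some $C_k$. We do prove their conjecture on the Grothendieck ring of their own asymptotic category (Corollary \ref{cor:HS}).

Section \ref{sec:notation} lists notation and Section \ref{sec:hecke} recalls the path model. Section \ref{sec:weyl} defines the Weyl categories and constructs their idempotents. Section \ref{sec:asymp} treats asymptotic categories, and Section \ref{sec:hom} describes all morphisms. Section \ref{sec:decat} computes ideals, Grothendieck rings and traces, and Section \ref{sec:heis} returns to the Heisenberg and Temperley-Lieb cases. The appendix states the results we quote.

\section{Table of notation}\label{sec:notation}

\begin{center}
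\begin{tabular}{lll}
$Y_N$, $z_i$ & partitions, eigenvalues of the dot & Sec.~\ref{sec:hecke}\\
$x$, $T$, $w_N$ & dot, crossing, weight of a step & Sec.~\ref{sec:hecke}\\
$\W_N$, $\Heis$, $\I_j$ & Weyl and Heisenberg categories, ideals & Sec.~\ref{sec:weyl}\\
$\pi_M$, $C^j_{\mu,L}$, $C^j_\mu$ & idempotent bubbles & Sec.~\ref{sec:weyl}\\
$\Sk_G$ & skein category of the annulus & Sec.~\ref{sec:asymp}\\
$\A_j$, $\A_j^\circ$ & asymptotic category, its localization & Sec.~\ref{sec:asymp}\\
$Z_j$, $Z_j^\circ$, $\Delta_a$ & their bubbles & Sec.~\ref{sec:asymp}\\
$\B_j$, $f_{\bw',\bw}$ & $j$-th layer, $j$-components & Sec.~\ref{sec:hom}
\end{tabular}
\end{center}

\section{The Hecke Algebra}\label{sec:hecke}

Let $\K$ be an algebraic closure of $\mathbb C(q)$, and write $[m]=(q^m-q^{-m})/(q-q^{-1})$. Let $H_n$ be the Hecke algebra of $S_n$, with $(T_i-q)(T_i+q^{-1})=0$ and simple modules $S^\lambda$. For $1\le N\le\infty$, let $A^N_n$ be the quotient of $H_n$ whose simple modules are the $S^\lambda$ with $\lambda\in Y_N$. For finite $N$ this is $\End_{U_q(\mathfrak{gl}_N)}(V^{\otimes n})$, and $A^2_n$ is the Temperley-Lieb algebra. We identify $[S^\lambda]$ with the Schur polynomial $s_\lambda$, and we set $Y_0=\{\emptyset\}$.

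A word $\epsilon$ in $+$ and $-$ determines a composite $Q_\epsilon$ of inductions and restrictions. An \emph{$\epsilon$-path} is a path in $Y_N$ that, reading $\epsilon$ from right to left, adds a box for each $+$ and removes one for each $-$. Hoefsmit's seminormal bases (see \cite{Ram97}) identify $Q_\epsilon S^\lambda$ with the sum of the $S^{\operatorname{end}(p)}$ over $\epsilon$-paths $p$ starting at $\lambda$.

A natural transformation $f:Q_\epsilon\to Q_{\epsilon'}$ is therefore an arbitrary matrix $f(p',p)$, indexed by pairs of paths with the same start and the same end. Tensor product is given by concatenation of paths. We say that $f$ vanishes at $\lambda$ if all entries with start $\lambda$ are zero. An endomorphism $b$ of the identity functor $\one$ is a function on $Y_N$. Then $1\otimes b$ multiplies a path by the value of $b$ at its start, and $b\otimes1$ by the value at its end.

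The \emph{dot} $x\in\End(Q_+)$ is the Jucys-Murphy element. It multiplies a step that adds a box of content $c$ by $q^{2c}$. If the box is added to row $i$ of $\lambda$, this number is
\[
z_i=z_i(\lambda)=q^{2(\lambda_i+1-i)}.
\]
The \emph{crossing} $T\in\End(Q_{++})$ is the Hecke generator. If $p$ adds two boxes, with dot values $x_1$ and then $x_2$, then
\begin{equation}\label{eq:T}
Tp=\frac{(q-q^{-1})x_2}{x_2-x_1}\,p+\frac{qx_2-q^{-1}x_1}{x_2-x_1}\,\bar p .
\end{equation}
Here $\bar p$ adds the same boxes in the other order, and is zero if that is impossible.

The unit $\one\to Q_{-+}$ and counit $Q_{+-}\to\one$ of Frobenius reciprocity have coefficient $1$ on every path that returns to its start. A second adjunction comes from the partial trace for $\sum_\lambda d_N(\lambda)\chi_\lambda$, where $\chi_\lambda$ is the character of $S^\lambda$ and
\[
d_N(\lambda)=\prod_{\square\in\lambda}\frac{[N+c(\square)]}{[h(\square)]}\quad(N<\infty),\qquad
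d_\infty(\lambda)=\prod_{\square\in\lambda}\frac{q^{-c(\square)}}{[h(\square)]}.
\]
Here $c$ is the content and $h$ the hook length. This is the quantum trace on $V^{\otimes n}$ for finite $N$, and the symmetrizing trace of $H_n$ for $N=\infty$. For a step $\lambda\to\lambda^+$ adding a box, put $w_N=d_N(\lambda^+)/d_N(\lambda)$. The second counit $Q_{-+}\to\one$ has coefficient $w_N$ on a path that runs along this step and back. The second unit $\one\to Q_{+-}$ has coefficient $w_N^{-1}$. We call these four maps \emph{cups and caps}.

Suppose the step adds a box to row $i$, so that $x=z_i$, and that $\lambda^+\in Y_M$ with $M$ finite. Weyl's dimension formula and the formulas for $d_N$ give
\begin{equation}\label{eq:w}
w_M=\prod_{k\le M,\ k\ne i}\frac{qx-q^{-1}z_k}{x-z_k},\qquad
w_\infty=\frac{q-q^{-1}}{q^M(x-q^{-2M})}\,w_M .
\end{equation}

\section{The Weyl Categories}\label{sec:weyl}

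\subsection{Definition}

\begin{defn}
For finite $N$, the \emph{Weyl category} $\W_N$ is the linear monoidal category whose objects are the words $Q_\epsilon$ and whose morphisms are the natural transformations generated by $x^{\pm1}$, $T$, and the cups and caps. For $N=\infty$ these generate a category $\Heis$, the image of the quantum Heisenberg category of \cite{BSW20}. We define $\W_\infty$ to be generated by $\Heis$ and the indicator functions $\pi_M$ of the sets $Y_M$, $0\le M<\infty$.
\end{defn}

We call an endomorphism of $\one$ in $\W_N$ a \emph{bubble}. Closing all strands of $f\in\End(Q_\epsilon)$ to the left or to the right gives two bubbles,
\[
\cl(f)(\lambda)=\sum_{p:\lambda\to\mu}f(p,p)\frac{d_N(\mu)}{d_N(\lambda)},\qquad
\cl'(f)(\mu)=\sum_{p:\lambda\to\mu}f(p,p)\frac{d_N(\lambda)}{d_N(\mu)}.
\]

Fix a finite $j\le N$. We write $\lambda\in Y_N$ as $(\alpha,\mu)$, with \emph{head} $\alpha=(\lambda_1,\dots,\lambda_j)$ and \emph{$j$-tail} $\mu\in Y_{N-j}$. When $j=0$, conditions on $\alpha_j$ are vacuous. Let $\I_j$ consist of the morphisms that vanish at all partitions whose $j$-tail is outside some finite set, which may depend on the morphism. A step changes the tail by at most one box, so $\I_j$ is a tensor ideal. Put $\I_{-1}=0$. A morphism in $\I_j$ belongs to $\I_{j-1}$ exactly when it vanishes for $\alpha_j\gg0$.

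\subsection{Relations Involving Bubbles}

An idempotent $e\in\End(Q_\epsilon)$ in $\W_N$ is a \emph{shift} if there is a bijection $\sigma:U\to U'$ between subsets of $Y_N$ such that the image of $e$ on $Q_\epsilon S^\lambda$ is $S^{\sigma\lambda}$ for $\lambda\in U$, and is zero otherwise.

\begin{lem}\label{lem:transport}
Let $e$ be a shift and let $g\in\End(Q_\epsilon)$ lie in $\W_N$. Let $\gamma(\lambda)$ be the scalar by which $ege$ acts on the image of $e$ at $\lambda\in U$. Then $\gamma$ and $\gamma\circ\sigma^{-1}$, extended by zero, are bubbles. They lie in every tensor ideal that contains $g$.
\end{lem}

\begin{proof}
We have $\cl(e)(\lambda)=d_N(\sigma\lambda)/d_N(\lambda)$ and $\cl'(e)(\sigma\lambda)=d_N(\lambda)/d_N(\sigma\lambda)$. Hence the two functions are $\cl(\cl'(e)\otimes ege)$ and $\cl'(ege\otimes\cl(e))$.
\end{proof}

In particular the indicator functions $1_U$ and $1_{U'}$ are bubbles. Taking $g=1\otimes b$ or $g=b\otimes1$, we can \emph{transport} a bubble $b$ along $\sigma$ in either direction.

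Suppose $j\geq1$ and $\pi_j$ is a bubble. Let $a_j\in H_j$ be the antisymmetrizer, acting on $j$ upward strands. By the Pieri rule, $\pi_j\otimes a_j\otimes\pi_j$ is a shift with $U=Y_j$ and $\sigma\alpha=\alpha+(1^j)$. We call it the \emph{determinant shift} of rank $j$. Along any path from $\alpha$ to $\sigma\alpha$, the dot values are $z_1(\alpha),\dots,z_j(\alpha)$ in some order.

\begin{lem}\label{lem:idem}
For finite $j\le N$, $\mu\in Y_{N-j}$ and $L\ge\mu_1$, the indicator function $C^j_{\mu,L}$ of $\{(\alpha,\mu):\alpha_j\ge L\}$ is a bubble.
\end{lem}

\begin{proof}
Put $n_a(\lambda)=1$ if $a=\lambda_i-i$ for some $i\ge1$, and $n_a(\lambda)=0$ otherwise. Suppose that $\pi_M$ and $\pi_{M-1}$ are bubbles, with $1\leq M\le N$. We claim that every $n_a\pi_M$ is a bubble. It equals $\pi_M$ for $a<-M$ and $\pi_{M-1}$ for $a=-M$. If the claim holds for some $a\ge-M$, then
\[
(1-n_a)\pi_M\otimes 1_{Q_+}\otimes n_a\pi_M
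\]
is a shift, which replaces the entry $a$ of the sequence $(\lambda_i-i)$ by $a+1$. It has $1_U=n_a(1-n_{a+1})\pi_M$ and $1_{U'}=(1-n_a)n_{a+1}\pi_M$. So $n_{a+1}\pi_M=n_a\pi_M-1_U+1_{U'}$ is a bubble, and the claim follows.

For $N=\infty$ the hypothesis holds for all $M$. For finite $N$ it holds for $M=N$, since $\pi_N=1$ and the determinant shift of rank $N$ has $1_{U'}=1-\pi_{N-1}$. So in either case it holds for some $M$ with $\mu\in Y_{M-j}$. Within $Y_M$, the set in the lemma is cut out by prescribing $n_a$ for $-M\le a<L-j$.
\end{proof}

We write $C^j_\mu=C^j_{\mu,\mu_1}$ for the indicator function of the partitions with $j$-tail $\mu$. Thus $C^j_\emptyset=\pi_j$, and the $C^0_\mu$ are the isotypic projections. For $N=2$, the bubble $C^1_{(k)}$ is the idempotent defining $C_k$ in \cite{HS25}.

\section{The Asymptotic Weyl Category}\label{sec:asymp}

\subsection{General Towers}

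Let $G$ and $V$ be as in Theorem \ref{T4}. Let $\mathcal C$ be the ribbon category of finite-dimensional type one modules over the quantum group $U_q$ of $G$, defined using a nondegenerate invariant form. Put $A_n=\End(V^{\otimes n})$, and let $\mathcal P\subset\mathcal C$ consist of the summands of sums of tensor powers of $V$.

The functors $\Hom(V^{\otimes n},-)$ identify $\mathcal P$ with the category of modules over the tower. Induction becomes $V\otimes-$. Restriction becomes $V^*\otimes-$ followed by projection to $\mathcal P$. The cups and caps come from the four duality morphisms of $V$, and the dot is the double braiding on $V\otimes M$. Let $\W(V)$ be generated by the cups and caps, $x^{\pm1}$, and the algebras $A_s$ acting on $s$ upward strands. For the vector representation of $GL_N$ this is $\W_N$.

Let $D\in\mathcal P$ be the one-dimensional module with the character of $\det V$. Comparing characters shows that $V^*\otimes D\in\mathcal P$. So the morphisms that vanish on $D^{\otimes k}\otimes\mathcal P$ for some $k$ form a tensor ideal.

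\begin{defn}
The \emph{asymptotic Weyl category} $\W^\infty(V)$ is the quotient of $\W(V)$ by this ideal.
\end{defn}

Let $\Sk_G$ be the skein category of the annulus. It acts on $\mathcal C$ by placing a module in the hole; see \ref{A1} and \ref{A2} in the appendix.

\begin{thm}\label{thm:asymp}
There is a monoidal equivalence $\Kar\W^\infty(V)\simeq\Kar\Sk_G$ with $Q_+\mapsto V$ and $Q_-\mapsto V^*$. Hence $\Tr\W^\infty(V)$ is the $G$-skein algebra of the torus.
\end{thm}

\begin{proof}
Let $V_\epsilon$ be the word in $V$ and $V^*$ corresponding to $\epsilon$. On $D^{\otimes k}\otimes\mathcal P$ with $k$ large, no projection is needed and $Q_\epsilon=V_\epsilon\otimes-$. Each generator of $\W(V)$ acts there as a skein does, and therefore so does every morphism.

This skein is unique. By \ref{A2}, a skein is a matrix with entries in $U_q$. Suppose it vanishes on $D^{\otimes k}\otimes\mathcal P$, and let $M\in\mathcal C$ be simple. Since $V$ is faithful, $M$ is a summand of some $V_\epsilon$. So $D^{\otimes m}\otimes M\in D^{\otimes k}\otimes\mathcal P$ for all large $m$. The matrix coefficients of the skein on $D^{\otimes m}\otimes M$ are Laurent polynomials in $q^{m/d}$ for a fixed integer $d$. They vanish for large $m$, hence for $m=0$. By \ref{A2} the skein is zero. We obtain a faithful monoidal functor $\W^\infty(V)\to\Sk_G$.

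It is full. Its image contains the braiding of $V\otimes V$ and its inverse, and all their rotations. Using these and the cups and caps, a morphism $V_\epsilon\to V_{\epsilon'}$ in $\mathcal C$ can be bent into a morphism $V^{\otimes a}\to V^{\otimes b}$. The latter is zero unless $a=b$, in which case it lies in $A_a$. So the image contains all morphisms of $\mathcal C$ between words. Any skein between words is a combination of ribbon graphs whose edges are coloured by $V$. Such a graph is a composite of morphisms of $\mathcal C$ and of windings of the innermost strand around the hole. Up to twists, these windings are $x^{\pm1}$ and its rotations.

Finally, every object of $\mathcal C$ is a summand of a sum of words. The last assertion is \ref{A1}.
\end{proof}

\subsection{The General Linear Case}

Write $\A_j=\W_j/\I_{j-1}$ for the asymptotic Weyl category of $GL_j$. Its morphisms are \emph{germs}: matrices indexed by paths in $Y_j$, two of which are identified if they agree at all $\alpha$ with $\alpha_j\gg0$. By Theorem \ref{thm:asymp} and \ref{A2}, its endomorphisms of $\one$ form the ring $Z_j=\K[z_1^{\pm1},\dots,z_j^{\pm1}]^{S_j}$. Put
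\[
\Delta_a=\prod_{i\le j}(z_i-q^{2a}),\qquad Z_j^\circ=Z_j[\Delta_a^{-1}:a\in\Z].
\]
Each $\Delta_a$ is invertible as a germ. Let $\A_j^\circ$ be the category of germs with morphism spaces $\Hom_{\A_j}(-,-)\otimes_{Z_j}Z_j^\circ$, where $Z_j$ acts at the start of a path.

On $Q_+$ we have
\begin{equation}\label{eq:CH}
\prod_{i\le j}(x-z_i)=0,\qquad
\Delta_a\otimes1=\frac{q^2x-q^{2a}}{x-q^{2a}}\,(1\otimes\Delta_a).
\end{equation}
The first identity shows that $x-q^{2a}$ is invertible in $\A^\circ_j$. The second then shows that $\Delta_a\otimes1$ is invertible. The same holds on $Q_-$, where the rotated dot satisfies $\prod_i(q^2x-z_i)=0$. Thus $\A_j^\circ$ is monoidal. For $j=0$ we set $Q_\pm=0$ and $Z_0=Z_0^\circ=\K$.

The class of $f\in\End(Q_\epsilon)$ in the trace acts on Schur polynomials by
\begin{equation}\label{eq:action}
s_\lambda\longmapsto\sum_{p\text{ starting at }\lambda}f(p,p)\,s_{\operatorname{end}(p)}.
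\end{equation}
This defines an algebra homomorphism from $\Tr(\W_N)$ to operators, and from $\Tr(\A_j)$ and $\Tr(\A_j^\circ)$ to germs of operators. Let $R(GL_j)$ denote the representation ring.

\begin{prop}\label{prop:bulk}
Let $\B$ be $\A_j$ or $\A_j^\circ$.
\begin{enumerate}
\item $\Tr(\A_j)=\SH_j$ and $\Tr(\A_j^\circ)=\SH_j^\circ$. Both embed in the germs of operators.
\item $K_0(\B)=R(GL_j)$.
\item $\B$ has no nonzero proper tensor ideal.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $j\ge1$. We identify $\A_j$ with a full subcategory of $\Sk=\Sk_{GL_j}$.

(1) Multiplication by the Vandermonde determinant identifies $R(GL_j)\otimes\K$ with the antisymmetric Laurent polynomials in $X_1,\dots,X_j$. The algebra $\mathcal D_j$ acts on Laurent polynomials by $z_i=q^{2-2j}q^{2X_i\partial_i}$. The classes of objects act as the symmetric Laurent polynomials in the $X_i$, and $Z_j$ acts as those in the $z_i$. These elements generate $\Tr(\Sk)$ by \ref{A4}. They also generate $\SH_j$, because their commutators give the power sums $\sum_iX_i^az_i^b$, which generate the invariants. Both algebras are simple by \ref{A4}, so both act faithfully, with the same image. Hence $\Tr(\A_j)=\SH_j$.

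By simplicity this algebra also embeds in the germs of operators. Finally $\Tr(\A_j^\circ)=\Tr(\A_j)\otimes_{Z_j}Z_j^\circ=\SH_j^\circ$, and the embedding persists because localization is exact.

(2) The map $R(GL_j)\to K_0(\B)$ is injective by (1). For surjectivity we use the usual argument for regular graded rings. Let $R$ be the graded algebra of \ref{A3}. By \ref{A1}, $\Kar\B$ is the category of finitely generated projective equivariant modules over a localization $R'$ of $R$ at central invariant elements. Let $P$ be such a module. Choose a finite-dimensional $U_q$-stable subspace $M_0$ that generates $P$, and put $M=M_0R$.

The Rees module $\bigoplus_nM_0R_{\le n}$ is a finitely generated graded module over the polynomial ring $R[h]$. Since $\mathcal C$ is semisimple, its minimal free resolution can be chosen equivariantly. By \ref{A3} this resolution is finite, with terms $E_i\otimes R[h]$ for $E_i\in\mathcal C$. Setting $h=1$ gives a resolution of $M$, and localizing gives a resolution of $P$ by the $E_i\otimes R'$. As $P$ is projective, $[P]=\sum(-1)^i[E_i]$.

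(3) A nonzero tensor ideal of $\A_j^\circ$ meets $\A_j$ nontrivially, so it suffices to treat a nonzero tensor ideal $\J$ of $\A_j$. A nonzero $f\in\J$ acts nontrivially at some simple module $M$. By \ref{A2}, skeins realize every morphism $Y\otimes M\to X\otimes M$. So there is $g$ such that the class of $gf$ acts nontrivially on $[M]$. The classes of endomorphisms in $\J$ therefore span a nonzero ideal of $\Tr(\A_j)$, which must be everything.

Suppose that $\J(\one,\one)$ lies in a maximal ideal $\mathfrak m$ of $Z_j$. The functor
\[
X\longmapsto\Hom(\one,X)\big/\big(\J(\one,X)+\mathfrak m\Hom(\one,X)\big)
\]
kills $\J$, and it has finite-dimensional values by \ref{A2}. Taking traces on these values gives a functional on $\Tr(\A_j)$. It vanishes on $\J$ and sends $1$ to $1$, a contradiction. So $\J$ contains the identity of $\one$.
\end{proof}

\section{Morphism Spaces}\label{sec:hom}

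Fix $1\le N\le\infty$ and a finite $j\le N$. Put $\B_j=\A_j^\circ$ if $j<N$, and $\B_N=\A_N$.

Call a step \emph{high} if it changes the head and \emph{low} if it changes the $j$-tail. A \emph{coloured word} $\bw$ consists of a word $\epsilon$, a starting tail $s(\bw)$, and for each letter either the label ``high'' or a low step of the appropriate sign. The low steps are required to form a path in $Y_{N-j}$ from $s(\bw)$ to some tail $t(\bw)$. Let $\bar\bw$ be the subword of high letters.

Placing the appropriate bubbles $C^j_\mu$ in all regions gives an idempotent $1_\bw\in\End(Q_\epsilon)$, which lies in $\I_j$. For fixed $\epsilon$ and $s(\bw)=\mu$, these idempotents are finite in number, orthogonal, and sum to $1\otimes C^j_\mu$. If $\alpha_j\gg0$, the paths from $(\alpha,s(\bw))$ with colouring $\bw$ correspond bijectively to the $\bar\bw$-paths in $Y_j$ from $\alpha$.

For any natural transformation $f$, the composite $1_{\bw'}f1_\bw$ therefore defines a germ $f_{\bw',\bw}:Q_{\bar\bw}\to Q_{\bar\bw'}$. We call it a \emph{$j$-component} of $f$. It is zero unless $\bw$ and $\bw'$ have the same starting tail and the same final tail. Components compose as matrix entries, and they respect tensor products.

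\begin{prop}\label{prop:components}
If $s(\bw)=s(\bw')$ and $t(\bw)=t(\bw')$, then
\[
\{f_{\bw',\bw}:f\in\W_N\}=\Hom_{\B_j}(Q_{\bar\bw},Q_{\bar\bw'}).
\]
\end{prop}

\begin{proof}
For $j=N$ this is the definition of $\A_N$, so let $j<N$. We first list the components of the generators.
\begin{enumerate}
\item[(a)] The dot is $x$ on a high step. On a low step it is a constant $\zeta\in q^{2\Z}$. Each $\pi_M$ has components $0$ or $1$.
\item[(b)] By \eqref{eq:T}, the crossing of two high steps is the crossing of $\A_j$, and the components for two low steps are constants. For one high and one low step, each component is a rational function of the high dot whose zeros and poles in $\K^\times$ lie in $\{\zeta,q^{\pm2}\zeta\}$.
\item[(c)] By \eqref{eq:w}, on a high step $w_N=w_j\,r(x)$. Here $r$ depends only on the tail, and its zeros and poles lie in $q^{2\Z}$. On a low step with $\zeta=q^{2c}$, the weight $w_N$ is a nonzero constant times $\Delta_{c+1}/\Delta_c$.
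\end{enumerate}
All of these lie in $\A_j^\circ$, which proves the inclusion $\subset$. We prove the other inclusion in three steps. Call a germ \emph{realized} if it is a component of a morphism in $\W_N$ between the coloured words under discussion.

\emph{Step 1: every element of $Z_j^\circ$ is realized at every tail.} We may assume $j\ge1$. Let $R_\mu$ be the algebra of components of bubbles at the tail $\mu$. For a low step $\mu\to\mu'$ adding a box and $L=\mu'_1$, the idempotent $C^j_{\mu',L}\otimes1\otimes C^j_{\mu,L}$ is a shift that preserves the head. By Lemma \ref{lem:transport}, $R_\mu=R_{\mu'}$. So $R_\mu$ does not depend on $\mu$. It contains the weight $w_N$ of each low step and its inverse, since these are the two closures of this shift.

Now apply Lemma \ref{lem:transport} to the determinant shift of rank $j$. Taking for $g$ a symmetric Laurent polynomial in the dots gives $Z_j\subset R_\emptyset$. Transport shows that $R_\emptyset$ is stable under the simultaneous substitutions $z_i\mapsto q^{\pm2}z_i$. Up to scalars, these permute the $\Delta_a$ transitively. So it suffices to realize one $\Delta_a^{-1}$.

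Consider a high upward step at the tail $\emptyset$, followed by the low step $\emptyset\to(1)$. The latter exists because $j<N$, and it has $\zeta=q^{-2j}$. The diagonal component of $T$ on this coloured word is $(q-q^{-1})\zeta/(\zeta-x)$. Close the low strand, and cancel its weight by a bubble. This gives $y\in\End(Q_+)$ in $\W_N$ whose high component at the tail $\emptyset$ is $(x-\zeta)^{-1}$. Lemma \ref{lem:transport} with $g=y^{\otimes j}$ now realizes $\prod_i(z_i-\zeta)^{-1}=\Delta_{-j}^{-1}$.

\emph{Step 2: normalized generators.} By Step 1 and \eqref{eq:CH}, every $(x-q^{2a})^{-1}$ is realized on a high strand at every tail. So we can cancel the factors in (b) and (c). The following are therefore realized:
\begin{enumerate}
\item[(i)] all generators of $\A_j^\circ$, on high strands at any tail;
\item[(ii)] all four cups and caps on a low step, with coefficient $1$;
\item[(iii)] the exchange of an upward high step and an upward low step, in either direction, with the identity of $Q_+$ as component;
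\item[(iv)] the exchange of two upward low steps in different rows and columns, with coefficient $1$.
\end{enumerate}
For (iv), note that the two contents differ by at least $2$, so the coefficient of $\bar p$ in \eqref{eq:T} is nonzero.

\emph{Step 3: sorting.} Rotating (iii) by the cups and caps in (i) and (ii) gives exchanges of a high and a low step with any orientations. By the zigzag relations their components are again identities. So we may assume that in $\bw$ and $\bw'$ all high steps come first.

Any two standard tableaux of the same shape are related by the moves (iv). By (ii), a low step followed by its reverse can be cancelled. Hence every low path from $\mu$ to $\mu'$ is isomorphic, with coefficient $1$, to a fixed path going down from $\mu$ to $\emptyset$ and then up to $\mu'$. So we may also assume that $\bw$ and $\bw'$ have the same low part. Now (i) realizes every morphism of $\A_j^\circ$.
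\end{proof}

\begin{thm}\label{thm:member}
Let $f:Q_\epsilon\to Q_{\epsilon'}$ be a natural transformation. If $N=\infty$, assume that $f$ vanishes outside $Y_M$ for some finite $M$. Then $f$ belongs to $\W_N$ if and only if, for every finite $j\le N$, all its $j$-components lie in $\B_j$.
\end{thm}

\begin{proof}
Necessity is part of Proposition \ref{prop:components}. For sufficiency, suppose that $f$ is supported on finitely many $j$-tails. This holds for $j=N$, or for $j=M$ when $N=\infty$. Then $f$ has finitely many nonzero $j$-components. By Proposition \ref{prop:components} there is $g\in\I_j$ with the same $j$-components. The difference $f-g$ again satisfies the hypothesis, and it vanishes for $\alpha_j\gg0$. So it is supported on finitely many $(j-1)$-tails, and it is zero if $j=0$. We conclude by induction on $j$.
\end{proof}

\section{Tensor Ideals, Grothendieck Ring and Trace}\label{sec:decat}

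\subsection{The Layers}

Let $\W^{\le j}$ be the full subcategory of $\Kar\W_N$ on the objects whose identity morphism lies in $\I_j$. For a monoidal category $\B$, let $\Mat_Y(\B)$ be the direct sum of copies of $\Kar\B$ indexed by $Y\times Y$. Its tensor product is matrix multiplication.

\begin{thm}\label{thm:layers}
Let $1\le N\le\infty$, and let $j\le N$ be finite.
\begin{enumerate}
\item Taking $j$-components gives an equivalence $\W^{\le j}/\I_{j-1}\simeq\Mat_{Y_{N-j}}(\B_j)$ that respects tensor products.
\item For $F=K_0$ and $F=\Tr$, there is a short exact sequence
\[
0\to F(\W^{\le j-1})\to F(\W^{\le j})\to\Mat_{Y_{N-j}}(F(\B_j))\to0 .
\]
\item For finite $N$, the $\I_j$ with $-1\le j\le N$ are distinct, and they are the only tensor ideals of $\W_N$.
\end{enumerate}
\end{thm}

\begin{proof}
For a finite set $\Sigma$ of $(j-1)$-tails, put $C_\Sigma=\sum_{\mu\in\Sigma}C^{j-1}_\mu$. (If $j=0$, put $C_\Sigma=0$.) The idempotents $1\otimes C_\Sigma$ commute with all morphisms. As a linear category, $\W^{\le j}$ therefore splits as
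\begin{equation}\label{eq:split}
\W^{\le j}=\W^{\le j}C_\Sigma\times\W^{\le j}(1-C_\Sigma).
\end{equation}
As $\Sigma$ grows, the first factors have union $\W^{\le j-1}$. The second factors have colimit $\W^{\le j}/\I_{j-1}$. In particular this quotient is idempotent complete.

(1) Every object of $\W^{\le j}$ is a summand of a sum of images of idempotents $1_\bw$. Send the image of $1_\bw$ to the matrix with the single entry $Q_{\bar\bw}$, in position $(t(\bw),s(\bw))$. A morphism in $\I_j$ has zero $j$-components exactly when it lies in $\I_{j-1}$. So this functor is faithful on the quotient. It is full by Proposition \ref{prop:components}. Every word occurs in every position, and both sides are idempotent complete, so it is an equivalence.

(2) Both $K_0$ and $\Tr$ commute with finite products and filtered colimits of categories. Apply $F$ to \eqref{eq:split}, take the colimit of the resulting split exact sequences, and use (1).

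(3) The ideals are distinct because $\pi_j\in\I_j\setminus\I_{j-1}$. Let $\J\neq0$ be a tensor ideal, and let $j$ be minimal with $\J\subset\I_j$. Then some morphism in $\J$ has a nonzero $j$-component.

Consider the $j$-components of morphisms in $\J$ between purely high words at the tail $\emptyset$. By Proposition \ref{prop:components} they form a tensor ideal of $\B_j$. It is nonzero: tensor the given component on both sides with low paths from and to $\emptyset$, and compose with the isomorphisms of Step 3. By Proposition \ref{prop:bulk}(3) it contains the identity of $\one$. So $\J$ contains a bubble equal to $1$ at all $(\alpha,\emptyset)$ with $\alpha_j\gg0$. Multiplying by $C^j_{\emptyset,L}$ shows that $C^j_{\emptyset,L}\in\J$ for large $L$.

Transport along the determinant shift gives $C^j_{\emptyset,L}\in\J$ for all $L\ge0$. Transport along low steps then gives $C^j_{\mu,L}\in\J$ for all $\mu$ and all $L\ge\mu_1$. The $C^j_\mu$ generate $\I_j$, so $\J=\I_j$.
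\end{proof}

Together with Theorems \ref{thm:asymp} and \ref{thm:member}, this proves Theorem \ref{T1}.

\subsection{Decategorification}

\begin{thm}\label{thm:decat}
Let $N$ be finite.
\begin{enumerate}
\item The actions of $K_0(\W_N)$ and $\Tr(\W_N)$ on symmetric polynomials in $N$ variables are faithful.
\item The ideals $K_0(\W^{\le j})$ of $K_0(\W_N)$ have successive quotients $\Mat_{Y_{N-j}}(R(GL_j))$, for $0\le j\le N$. The ring $K_0(\W_N)$ is generated by the $e_r$ and $e_r^\perp$.
\item The ideals $\Tr(\W^{\le j})$ of $\Tr(\W_N)$ have successive quotients $\Mat_{Y_{N-j}}(\SH_j^\circ)$ for $j<N$, and $\SH_N$ for $j=N$. The algebra $\Tr(\W_N)$ is generated by the $e_r$ and $e_r^\perp$, the symmetric Laurent polynomials in $z_1,\dots,z_N$, and the operators
\[
\rho_j=\pi_j\prod_{i\le j}(z_i-q^{-2j})^{-1},\qquad 1\le j<N .
\]
Here a function on $Y_N$ acts diagonally in the Schur basis.
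\end{enumerate}
\end{thm}

\begin{proof}
The successive quotients are given by Theorem \ref{thm:layers}(2) and Proposition \ref{prop:bulk}.

Suppose that an element of the $j$-th ideal acts as zero under \eqref{eq:action}. Its image in the $j$-th quotient is a matrix whose entries act as zero germs. These entries vanish by Proposition \ref{prop:bulk}(1). So the element lies in the $(j-1)$-st ideal, and (1) follows by induction.

The antisymmetrizer on $r$ upward strands and its rotation define objects that act as $e_r$ and $e_r^\perp$. Let $\mathbb T\subset K_0(\W_N)$ be the subring they generate. It contains every $\pi_j$, since $\pi_N=1$ and
\[
\pi_{j-1}=\pi_j-(\pi_je_j\pi_j)(\pi_je_j^\perp\pi_j).
\]
To see that $\mathbb T=K_0(\W_N)$, it suffices to show that $\mathbb T\cap K_0(\W^{\le j})$ surjects onto the $j$-th quotient for every $j$. Write $E_{\mu\nu}$ for the matrix units.

The elements $\pi_je_r\pi_j$ with $r\le j$, together with $\pi_je_j^\perp\pi_j$, map to the exterior powers and the inverse determinant in position $(\emptyset,\emptyset)$. So the image contains $R(GL_j)E_{\emptyset\emptyset}$. Next let $\mu\in Y_{N-j}$. For $\alpha_j\gg0$, the coefficient of $s_{(\alpha,\nu)}$ in $s_\mu s_\alpha$ is $\langle s_\mu,s_\nu\rangle$. So $s_\mu\pi_j$ maps to
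\[
E_{\mu\emptyset}+\sum_{|\nu|<|\mu|}r_\nu E_{\nu\emptyset},\qquad r_\nu\in R(GL_j).
\]
By induction on $|\mu|$ the image contains every $E_{\mu\emptyset}$. Using $\pi_js_\mu^\perp$ in the same way, it contains every $E_{\emptyset\mu}$. This proves (2).

The diagonal operators listed in (3) are bubbles by Theorem \ref{thm:member}. On $Y_j$, the power sums in $z_1,\dots,z_N$ differ by constants from those in $z_1,\dots,z_j$. So the listed generators give $R(GL_j)$ and $Z_j$ in position $(\emptyset,\emptyset)$ of the $j$-th quotient. For $1\le j<N$, the operator $\rho_j$ also gives $\Delta_{-j}^{-1}$ there. These elements generate $\Tr(\B_j)$, because conjugation by the determinant permutes the $\Delta_a$ transitively up to scalars. The matrix units were obtained above, so (3) follows.
\end{proof}

\section{The Heisenberg and Temperley-Lieb Cases}\label{sec:heis}

\subsection{Isotypic Projections in the Heisenberg Category}

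Let $\I=\bigcup_j\I_j\subset\W_\infty$. It consists of the morphisms that vanish outside some $Y_M$. The \emph{corner} $\pi_N\W_\infty\pi_N$ is the full subcategory of $\Kar\W_\infty$ on the words in $\pi_NQ_+\pi_N$ and $\pi_NQ_-\pi_N$. It is monoidal, with the image of $\pi_N$ as unit. Its morphisms are matrices indexed by paths that stay in $Y_N$.

\begin{thm}\label{thm:heis}
\begin{enumerate}
\item $\W_\infty$ contains every isotypic projection, and every morphism space decomposes as $\W_\infty=\Heis\oplus\I$. The layers of $\I$ are the categories $\Mat_{Y_\infty}(\A_j^\circ)$, $j\ge0$.
\item For finite $N$, the corner $\pi_N\W_\infty\pi_N$ is the monoidal category generated by $\W_N$ and the function $\rho_N=\prod_{i\le N}(z_i-q^{-2N})^{-1}$ on $Y_N$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The projections are the $C^0_\mu$, and the layers are given by Theorem \ref{thm:layers}. Since every $\pi_M$ lies in $\I$, we have $\W_\infty=\Heis+\I$. Suppose that $f\in\Heis\cap\I$ is nonzero at $\lambda$.

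By Theorem \ref{thm:member}, $\W_\infty$ contains every finitely supported matrix. So $\cl(gf)(\lambda)\ne0$ for some $g\in\W_\infty$. By \ref{A5}, the bubbles of $\Heis$ are the polynomials in the functions $P_k=\sum_\square q^{2kc(\square)}$, $k\ne0$. These separate partitions. In an expression for $g$, we may therefore replace each $\pi_M$ by a bubble of $\Heis$ with the same values on the finitely many partitions reached from $\lambda$. So we may take $g\in\Heis$.

Now $\cl(gf)$ is a nonzero polynomial in the $P_k$ with $0<|k|\le K$, for some $K$, and it vanishes outside some $Y_M$. Take $M'>\max(M,2K)$. On partitions with exactly $M'$ rows, $(q^{2k}-1)P_k$ equals $\sum_{i\le M'}z_i^k$ plus a constant. These $2K$ power sums are algebraically independent, and the points $(z_1,\dots,z_{M'})$ that occur are Zariski dense. This is a contradiction.

(2) By Theorem \ref{thm:member} for $\W_\infty$, a matrix indexed by paths in $Y_N$ lies in the corner if and only if its $j$-components lie in $\A_j^\circ$ for all $j\le N$. By the same theorem for $\W_N$, it lies in $\W_N$ if and only if, in addition, its $N$-component lies in $\A_N$. So the corner contains $\W_N$ and $\rho_N$.

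Conversely, let $\W'$ be the category they generate. Transporting $\rho_N$ along the determinant shift shows that every morphism of $\A_N^\circ$ is the $N$-component of a morphism in $\W'$. Given a morphism of the corner, subtract one in $\W'$ with the same $N$-component. The difference lies in $\W_N$ by the criterion above.
\end{proof}

\begin{rem}
It was observed in \cite{HS25} that the quotient map from Hecke to Temperley-Lieb algebras does not extend to a functor from the Heisenberg category. By \eqref{eq:w}, the two partial traces differ by a scalar multiple of $x-q^{-2N}$. Inverting this factor is what produces $\rho_N$, and the natural functor is the inclusion $\W_N\to\pi_N\W_\infty\pi_N$.
\end{rem}

\subsection{The Temperley-Lieb Tower}

For $N=2$, the morphism $q-T$ is the Temperley-Lieb generator. The category $\W_2$ has exactly two nonzero proper tensor ideals. The layers of its trace, from bottom to top, are
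\[
\Mat_{Y_2}(\K),\qquad\Mat_{Y_1}(\SH_1^\circ),\qquad\SH_2 .
\]
The $C_k$ of \cite{HS25} are the diagonal matrix units of the middle layer. Their boxes, multiplied by a $C_k$, have components in $Z_1^\circ$. So the rank two spherical DAHA is the quotient of $\Tr(\W_2)$ by the ideal generated by the $C_k$.

Finally, let $\mathbf W^\infty$ be the asymptotic category of \cite[\S8]{HS25}. Let $\mathcal K$ be the ring defined there by generators $x,y,c_k$ and relations. (In this paragraph and the next corollary, $x$ denotes that generator. The relation $c_kxc_{k-1}yc_k=c_k$ is read for $k\ge1$.) It surjects onto the subring $K_0(\mathbf W^\infty)'$ generated by $[Q_+]$, $[Q_-]$ and the $[C_k]$, and it was conjectured there that this map is an isomorphism. The proof follows the strategy they suggested.

\begin{cor}\label{cor:HS}
The map $\mathcal K\to K_0(\mathbf W^\infty)'$ is an isomorphism.
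\end{cor}

\begin{proof}
By \cite[\S6]{HS25}, each morphism of their universal category acts on $A^2_n$-modules for every $n$. Each further relation defining $\mathbf W^\infty$ holds for large $n$. So $K_0(\mathbf W^\infty)$ maps to operators on symmetric polynomials in two variables, modulo those vanishing in large degree. The images of $x,y,c_k$ are $e_1,e_1^\perp,C^1_{(k)}$.

Put $u_k=c_kxc_k$ and $v_k=c_{k+1}xc_k$. The relations of $\mathcal K$ say that $u_k$ and $v_k$ are isomorphisms between the corresponding idempotents, with inverses $c_kyc_k$ and $c_kyc_{k+1}$, and that $v_ku_k=u_{k+1}v_k$. They also express any word containing some $c_k$ as a sum of products of these isomorphisms and their inverses, and they give $yx=xy+c_0$. So $\mathcal K$ is spanned by the $x^ay^b$ and by one element of $c_k\mathcal Kc_l$ for each $k,l\ge0$ and $m\in\Z$, which acts for $a\gg0$ by $s_{(a,l)}\mapsto s_{(a+m,k)}$. The latter elements map to the standard basis of $\Mat_{Y_1}(R(GL_1))$. The former map to the linearly independent elements $[V]^a[V^*]^b$ of $R(GL_2)$. By Theorem \ref{thm:decat}, the spanning set is linearly independent modulo operators that vanish in large degree.
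\end{proof}

\appendix
\section{Results from the Literature}

We use the following facts. Here $\mathcal O$ is the reflection equation algebra of $G$, an algebra in locally finite $U_q$-modules.

\begin{enumerate}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\item\label{A1} The skein category $\Sk_G$ of the annulus is the category of free $\mathcal O$-modules on objects of $\mathcal C$. Thus $\Hom_{\Sk_G}(X,Y)=\Hom_{U_q}(X,Y\otimes\mathcal O)$. It is monoidal under nesting of annuli, and its trace is the skein algebra of the torus \cite{BZBJ18,GJS23}.

\item\label{A2} The action of $\Sk_G$ on $\mathcal C$ is induced by an injective algebra map $\mathcal O\to U_q$, whose image acts irreducibly on every simple module \cite[Ch.~7]{Jos95}. An element of $U_q$ that annihilates all of $\mathcal C$ is zero \cite[5.11]{Jan96}. For $G=GL_j$, the invariants of $\mathcal O$ are central and are identified with $Z_j$ by their action on simple modules. Each $\Hom_{\Sk_G}(X,Y)$ is finitely generated over them \cite{JL94}.

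\item\label{A3} For $G=GL_j$, the algebra $\mathcal O$ is the localization, at the central quantum determinant, of the reflection equation algebra $R$ of $j\times j$ matrices. The algebra $R$ is connected graded and noetherian \cite{DL05}. It is the image of the algebra of quantum matrices under the exact monoidal functor that tensors together the left and right $U_q$-actions \cite{BZBJ18}. Quantum matrices form an iterated skew polynomial ring, so their trivial module has a finite equivariant free resolution. The same is then true for $R$, which therefore has finite graded global dimension.

\item\label{A4} The $GL_j$ skein algebra of the torus is isomorphic to $\mathcal D_j^{S_j}$ \cite[Theorem 1.1 and \S1.6]{GJV23}. This algebra is simple, as it is the ring of invariants of a finite group of outer automorphisms of a simple algebra in characteristic zero. The skein algebra is a quotient of the HOMFLYPT skein algebra of the torus, which is generated by the skeins supported near the two standard curves \cite{MS17}.

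\item\label{A5} The endomorphisms of the unit in the quantum Heisenberg category are generated by dotted circles. On $S^\lambda$ these act, up to normalization, as the coefficients of the expansions at $u=0$ and $u=\infty$ of
\[
\prod_{\square\in\lambda}\Big(\frac{(u-q^{2c})^2}{(u-q^{2c+2})(u-q^{2c-2})}\Big)^{\pm1},\qquad c=c(\square)
\]
\cite{BSW20}. Taking logarithms shows that they generate the same algebra as the functions $\sum_\square q^{2kc(\square)}$, $k\ne0$.
\end{enumerate}

\end{document}
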